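# ALGEBRAIC QUANTIZATION, JET BUNDLES AND THE COMPLETE SET OF FRACTIONAL QUANTUM NUMBERS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which symplectic fluxes can be quantized when the wave functions may have any number of components. A connected phase space carries a local, integrable representation of its Poisson algebra if and only if the flux is an integer through every sphere of zero Chern number. All such representations are classified by those of a structure group built from jets of Darboux charts. The fractional numbers found on the torus by Aldaya, Calixto and Guerrero form the order zero of this classification. Higher orders carry a fractional spin and allow irrational fluxes even on simply connected spaces. The theory is illustrated with the sphere, where the rôle of integrability is also analysed, and with the torus, which is fully quantized for every non-zero real flux.

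## 1 Introduction

The topology of a phase space $(M,\omega)$ restricts the fluxes $\nu(A)=(2\pi\hbar)^{-1}\int_A\omega$ for which it can be quantized. With the scalar wave functions of Geometric Quantization, $\nu(A)$ must be an integer for every closed surface $A$ [K]. Aldaya, Calixto and Guerrero [A-C-G] went beyond this condition by replacing $U(1)$ with a larger structure group $T$. On the torus they obtained fluxes $n/r$, carried by $r$-component wave functions, and non-equivalent quantizations labelled by representations of $T$.

That construction was later extended to modular transformations [G-C-A], and irrational fluxes on tori are covered by the modules of Non-Commutative Geometry [R]. These mechanisms rely on the fundamental group. On a general manifold, the metaplectic-c scheme requires instead that $\nu+\frac12c_1$ be integral, $c_1$ being the first Chern class of $TM$ ([R-R]; see [Ki] for a recent treatment). Arbitrary classes can be handled by replacing the circle with a diffeological torus [I-Z, An], but this does not decide when Dirac's rules can be met by wave functions. Classifications exist for line bundles [U] and, on configuration space, for certain bundles of finite rank [D-S-T]. Gotay's review [G2] lists the existence and classification of prequantizations as open, particularly for non-integral manifolds.

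We solve both problems for representations that are *local* and *integrable*. The first word means that an observable does not act where it vanishes. The second means that Hamiltonian flows are *good* operators, that is, they preserve the space of wave functions. No bundle is assumed, and the operators are not assumed to be differential. The necessary and sufficient condition turns out to be

$$\nu(A)\in\mathbb Z\quad\text{for every }A\in\pi_2(M)\text{ with }c_1(A)=0.\tag{1}$$

Equivalently, $\nu-\sigma c_1$ must be an integer on all spheres for some real $\sigma$. The Kostant–Souriau and metaplectic-c schemes have $\sigma=0$ and $\sigma=\frac12$. We show that every $\sigma$ compatible with this relation occurs, and that no further relaxation is possible.

Several ingredients come from elsewhere. The classification follows the pattern of Mackey's imprimitivity theorem, with the smooth densities used by Poulsen and Ørsted for finite-dimensional groups [O]. Representations of diffeomorphism groups induced from jets go back to Kirillov, and were related to spin by Goldin and Sharp [G-S]. The action and Maslov invariants of Hamiltonian loops are studied in [W, P]. A shift of the flux by spin is familiar for Hall fluids on the sphere [W-Z]. Our results concern the whole Poisson algebra, before any polarization is imposed, which is the stage at which integrality conditions arise.

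Section 2 derives (1) and the classification, and then treats finitely many components (Sec. 2.4.1) and fractional spin (Sec. 2.4.2). Section 3 discusses the sphere and shows that without integrability every symplectic manifold can be prequantized. Section 4 is devoted to the torus.

## 2 Algebraic Quantization of the Poisson algebra: Fractional quantum numbers

Throughout, $M$ is connected and of dimension $2d$, and $\hbar=1$. Our conventions are $i_{X_f}\omega=df$ and $\{f,g\}=X_gf$, so that $[X_f,X_g]=-X_{\{f,g\}}$. Scalar products are antilinear in the first argument. A *Hamiltonian* is a smooth real function $H_t(x)$, $0\le t\le1$, of compact support. Its flow is $\phi^H_t$, and $\phi^H=\phi^H_1$.

### 2.1 Good operators and localization

As in [G2], a *prequantization* is a linear map $Q$ from $C^\infty(M)$ to symmetric operators preserving a dense domain $D$ of a separable Hilbert space $\mathcal H\ne0$. It must satisfy

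$$[Q(f),Q(g)]=iQ(\{f,g\}),\qquad Q(1)=I,\tag{2}$$

and $Q(f)$ must be essentially self-adjoint whenever $X_f$ is complete. We give $D$ the seminorms $\|Q(f_1)\cdots Q(f_m)\psi\|$, with $m\ge0$ and $f_j\in C_c^\infty(M)$. We call $Q$ *admissible* if it has the following two properties.

**(L) Locality.** There is a projection-valued measure $E$ on $M$ such that $E(O)Q(f)=0$ on $D$ whenever $f$ vanishes on the open set $O$.

**(I) Integrability.** For $\psi\in D$, the map $f\mapsto Q(f)\psi$ is continuous from $C_c^\infty(M)$ to $D$. For every Hamiltonian depending smoothly on finitely many parameters, with support in a fixed compact set, the Schrödinger equation $i\partial_t\psi_t=Q(H_t)\psi_t$, $\psi_0=\psi$, has a solution that is a smooth $D$-valued function of $t$ and the parameters.

By symmetry of $Q(H_t)$, solutions are unique and preserve the norm. Time reversal inverts them. They therefore define unitary propagators $U_H(t)$ with $U_H(t)D=D$, and we write $U_H=U_H(1)$. Hamiltonians can be concatenated after a reparametrization of time, so the $U_H$ form a group. By the Banach–Steinhaus theorem, $(f,\psi)\mapsto Q(f)\psi$ is jointly sequentially continuous, which justifies the Leibniz rule below.

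An *intertwiner* between $Q$ and $Q'$ is a bounded operator $S$ with $SU_H=U'_HS$ for all $H$. An *equivalence* is a unitary intertwiner. We need four consequences of the definitions.

*a) Conjugation.* For $f\in C_c^\infty(M)$, the function $K_t=f\circ(\phi_t^H)^{-1}$ satisfies $\partial_tK=\{H,K\}$. By (2), $Q(K_t)U_H(t)\psi$ then solves the Schrödinger equation. Hence

$$U_HQ(f)U_H^{-1}=Q\big(f\circ(\phi^H)^{-1}\big).\tag{3}$$

*b) Deformation of paths.* Let $H(s,t)$ and $K(s,t)$ be smooth compactly supported families on the unit square, with

$$\partial_sH-\partial_tK+\{H,K\}=0,\qquad K(s,0)=K(s,1)=0.\tag{4}$$

Put $\psi(s,t)=U_{H(s,\cdot)}(t)\psi$ and $\eta=i\partial_s\psi-Q(K)\psi$. Equations (2) and (4) give $i\partial_t\eta=Q(H)\eta$. Since $\eta$ vanishes at $t=0$, it vanishes at $t=1$. Thus $U_{H(s,\cdot)}$ does not depend on $s$.

*c) The propagators determine $E$.* If $f\in C_c^\infty(M)$ equals a constant $c$ on an open set $O'$, then $E(O')Q(f)=cE(O')$ on $D$. Integrating, and taking adjoints, we get

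$$E(O')U_f=U_fE(O')=e^{-ic}E(O').$$

Let $O$ be open. The case $c=0$ shows that $E(M\setminus O)\mathcal H$ is fixed by all $U_f$ with $f\in C_c^\infty(O)$. The case $c=\pi$, with $O'$ relatively compact in $O$, shows that no other vector is fixed by all of them. It follows that intertwiners also intertwine the measures $E$, and, by (3), that

$$U_HE(O)U_H^{-1}=E(\phi^H(O)).\tag{5}$$

*d) Smooth densities.* Let $S$ be an intertwiner. For $\chi\in D'$ and $\psi\in D$, consider the finite measure $\mu_{\chi,\psi}=\langle\chi,E'(\cdot)S\psi\rangle$, regarded as a distribution by means of the Liouville volume. Differentiating (5) along the flow of $f$ gives

$$X_f\,\mu_{\chi,\psi}=i\big(\mu_{\chi,Q(f)\psi}-\mu_{Q'(f)\chi,\psi}\big).\tag{6}$$

Choose functions $f$ that agree locally with Darboux coordinates, and iterate. All derivatives of $\mu_{\chi,\psi}$ are then locally finite measures, bounded by sums of products of seminorms of $\chi$ and $\psi$. By Sobolev's embedding, $\mu_{\chi,\psi}$ has a smooth density whose values obey a bound of the same kind.

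### 2.2 The internal space

Take $S=I$ and write $(\chi,\psi)_x$ for the density just obtained. It is a positive semidefinite Hermitian form on $D$, and (5) gives

$$(U_H\chi,U_H\psi)_{\phi^H(x)}=(\chi,\psi)_x.\tag{7}$$

Fix $o\in M$. Let $V$ be the Hilbert space obtained from $(\cdot,\cdot)_o$ by dividing out null vectors and completing. The natural map $\psi\mapsto[\psi]$ from $D$ to $V$ is continuous by *d)*. Hamiltonian flows act transitively on $M$, so (7) implies $V\neq0$.

We call $\dim V$ the *number of components* of the wave functions. If $\phi^H(o)=o$, then $U_H$ induces a unitary operator $u(H)$ on $V$.

For $k\geq0$, let $\mathfrak m_k$ consist of the $f\in C_c^\infty(M)$ whose Taylor polynomial of order $k+1$ at $o$ vanishes. Define

$$V^k=\{[Q(f)\psi]:f\in\mathfrak m_k,\ \psi\in D\}^\perp.$$

These closed subspaces increase with $k$. By (3), they are invariant under every $u(H)$.

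*Their union is dense in $V$.* Indeed, for fixed $\psi$, the map $f\mapsto[Q(f)\psi]$ is a $V$-valued distribution, and (L) says that it is supported at $o$. It has finite order, so it annihilates some $\mathfrak m_k$. For $f\in\mathfrak m_k$ we have $X_f(o)=0$, and (6) gives

$$(\psi,Q(f)\chi)_o=(Q(f)\psi,\chi)_o=0.$$

Hence $[\psi]\in V^k$.

Suppose now that the Taylor polynomial of order $k+1$ of $H_t$ at $o$ is a constant $c(t)$. By (L) and $Q(1)=I$, every $v\in V^k$ satisfies

$$\tfrac{d}{dt}\langle v,[U_H(t)\psi]\rangle=-ic(t)\,\langle v,[U_H(t)\psi]\rangle.$$

Therefore

$$u(H)=e^{-i\int_0^1c(t)\,dt}\quad\text{on }V^k.\tag{8}$$

### 2.3 The quantization condition

Let $F_k$ be the manifold of $k$-jets at the origin of symplectic embeddings of balls of $\mathbb R^{2d}$ into $M$. Thus $F_0=M$, and $F_1$ is the symplectic frame bundle. We use the following standard facts.

- *i)* $F_k\to M$ is a principal bundle. For $k\ge1$ its group $G_k$ retracts, by rescaling, onto $Sp(2d,\mathbb R)$. Its Lie algebra is $\mathfrak g_k=\mathrm{Pol}^2\oplus\dots\oplus\mathrm{Pol}^{k+1}$, the homogeneous polynomials with the truncated Poisson bracket.
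- *ii)* Each $X_f$ lifts naturally to a field $X_f^k$ on $F_k$. For $\xi$ over $x$, the map $f\mapsto(f(x),X^k_f(\xi))$ identifies Taylor polynomials of order $k+1$ at $x$ with $\mathbb R\oplus T_\xi F_k$.
- *iii)* For $k\geq1$, the connecting map $\pi_2(M)\to\pi_1(G_k)=\mathbb Z$ is $c_1$. The image of $\pi_2(F_k)$ in $\pi_2(M)$ is therefore $\ker c_1$.

Fix $\xi_0\in F_k$ over $o$. Consider a Hamiltonian $H$ under which the orbit of $\xi_0$ is a contractible loop. Choose a smooth contraction $\xi(s,t)$, such that $\xi(0,t)$ is the orbit and $\xi=\xi_0$ on the other three sides of the square. Let $\gamma$ be its projection to $M$. We claim that

$$u(H)=e^{-ia}\ \text{ on }V^k,\qquad a=\int_0^1H_t(\gamma(0,t))\,dt-\int\gamma^*\omega.\tag{9}$$

By *ii)* and compactness, there is a finite-dimensional subspace of $C_c^\infty(M)$ that maps onto $\mathbb R\oplus T_\xi F_k$ at every point of the contraction. In that subspace, take the solution of least Euclidean norm of

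$$K(s,t)(\gamma(s,t))=0,\qquad X^k_{K(s,t)}(\xi(s,t))=\partial_s\xi.$$

It is smooth in $(s,t)$ and vanishes for $t=0,1$. Next solve (4) for $H(s,t)$, with $H(0,t)=H_t$. This is the transport equation

$$(\partial_s+X_K)H=\partial_tK,\tag{10}$$

whose solution is smooth and compactly supported. By *b)*, $U_{H(1,\cdot)}=U_H$.

Equation (4) also says that $\partial_s+X_K^k$ and $\partial_t+X_H^k$ commute. Hence $t\mapsto\xi(s,t)$ is an orbit of $H(s,\cdot)$ for every $s$. At $s=1$ this orbit is constant. By *ii)*, the Taylor polynomial of order $k+1$ of $H(1,t)$ at $o$ is then a constant $c(t)$.

To compute it, differentiate $K(s,t)(\gamma(s,t))=0$ in $t$. This gives $\partial_tK=-\omega(\partial_s\gamma,\partial_t\gamma)$ along $\gamma$. Integrating (10) along $s\mapsto\gamma(s,t)$, and then over $t$, we obtain $\int_0^1c\,dt=a$. Now (8) proves (9).

Choose $k\geq1$ with $V^k\neq0$, and apply (9) to $H=0$, with $\xi$ an arbitrary sphere in $F_k$. The result is $\exp(i\int\gamma^*\omega)=1$. In view of *iii)*, **condition (1) is necessary**.

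### 2.4 The structure group and non-equivalent quantizations

Assume (1), and let $k\ge1$. By Hurewicz's theorem and *iii)*, the pull-back of $\omega$ to the universal covering $\tilde F_k$ has periods in $2\pi\mathbb Z$. On a simply connected manifold, such a form determines a circle bundle with connection of curvature $i\omega$, uniquely up to isomorphism [K]. Call this bundle $B_k$.

Let $T_k$ be the group of automorphisms of $B_k$, as a circle bundle with connection, that cover a right translation of $F_k$ by an element of $G_k$. Right translations preserve $\omega$. By uniqueness of $B_k$, each has exactly one lift carrying a given point of $B_k$ to a given point over its image. Thus $B_k\to M$ is a principal $T_k$-bundle.

The group $T_k$ contains $U(1)$ as a central subgroup. Its Lie algebra is $\mathbb R\oplus\mathfrak g_k$, with $\mathfrak g_k$ acting by horizontal lifts, because $\omega$ vanishes on the directions tangent to the fibres of $F_k\to M$.

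The map $F_{k+1}\to F_k$ has contractible fibres, so we may take $B_{k+1}$ to be the pull-back of $B_k$. Our structure group is $T=\varprojlim T_k$. A *representation of $T$* will mean a non-zero countable orthogonal sum of strongly continuous unitary representations $\rho$ of the groups $T_k$, with $\rho(\zeta)=\zeta$ for $\zeta\in U(1)$. Such representations exist, by induction from $U(1)$.

*Construction of the wave functions.* Let $\partial_\vartheta$ generate $U(1)$, and put

$$Y_f=(X_f^k)^{\rm hor}-f\,\partial_\vartheta.$$

These fields on $B_k$ commute with $T_k$. The curvature being $i\omega$, they satisfy $[Y_f,Y_g]=-Y_{\{f,g\}}$. Write $\Phi_t^H$ for the flow of $Y_{H_t}$.

Given a representation $\rho$ of $T_k$, impose the $T$-function condition

$$\Psi(b\tau)=\rho(\tau)^{-1}\Psi(b),\qquad b\in B_k,\ \tau\in T_k,\tag{11}$$

with norm $\|\Psi\|^2=\int_M|\Psi|^2$. Let $D$ consist of the smooth solutions with compact support over $M$. It is dense, because $\rho$ has a dense set of smooth vectors. Define

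$$Q_\rho(f)=-iY_f,\qquad U_H(t)\Psi=\Psi\circ(\Phi^H_t)^{-1}.\tag{12}$$

These operators satisfy (2) and (I). They satisfy (L) with $E(O)$ equal to multiplication by the characteristic function of $O$. They are symmetric because $X_f$ preserves volume.

If $X_f$ is complete, so is $Y_f$, and its unitary group preserves $D$. A dense subspace of the domain of a self-adjoint generator that is invariant under the group is a core [R-S, Thm. VIII.10]. Hence $Q_\rho(f)$ is essentially self-adjoint.

Orthogonal sums are treated on the algebraic sum of the domains. Thus **condition (1) is sufficient**.

*Every admissible $Q$ is of this form.* Fix compatible points $b_0\in B_k$ over $\xi_0$. By *ii)*, the $Y_f$ span every tangent space of the connected manifold $B_k$. The maps $\Phi^H=\Phi^H_1$ therefore act transitively on it.

When $\phi^H(o)=o$, define $\tau(H)\in T_k$ by $\Phi^Hb_0=b_0\,\tau(H)$. The assignment $H\mapsto\tau(H)$ is onto. Like $H\mapsto u(H)$, it turns concatenation into products.

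If $\tau(H)\in U(1)$, the orbit of $\xi_0$ closes in $\tilde F_k$, so it is a contractible loop in $F_k$. Its holonomy is $\exp(i\int\gamma^*\omega)$ by Stokes' theorem, and so $\tau(H)=e^{-ia}$, with $a$ as in (9). Comparison with (9) shows that

$$\rho(\tau(H))=u(H)|_{V^k}$$

is a well-defined unitary representation of $T_k$, with $\rho(\zeta)=\zeta$.

Decompose $V$ into the invariant subspaces $W_1=V^1$ and $W_k=V^k\ominus V^{k-1}$, $k\ge2$. For $\psi\in D$, define

$$\Psi_k(\Phi^Hb_0)=\text{the component of }[U_H^{-1}\psi]\text{ in }W_k.$$

By the preceding paragraph, $\Psi_k$ is well defined on $B_k$ and satisfies (11).

It is also continuous. Choose $f_j$ such that the $Y_{f_j}(b_0)$ form a basis, and put $f_\lambda=\sum\lambda_jf_j$. The points $\Phi^H\Phi^{f_\lambda}b_0$ form a chart around $\Phi^Hb_0$, and $[U_{-f_\lambda}U_H^{-1}\psi]$ is continuous in $\lambda$ by (I). Restricting $\Psi_k$ to the fibre over $o$ shows that $\rho$ is strongly continuous.

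By (7), $\sum_k|\Psi_k|^2=(\psi,\psi)_x$ over the point $x$. Hence $J\psi=(\Psi_k)_k$ extends to an isometry, which by construction intertwines $Q$ and $Q_\rho$. By *c)*, its range is stable under multiplication by bounded functions on $M$.

Let $\Psi'$ be a continuous, compactly supported solution of (11), lying in finitely many $W_k$. At each point the values of the functions $J\psi$ are dense in $V$, and $|J\psi-\Psi'|$ is continuous on $M$. A partition of unity therefore approximates $\Psi'$ uniformly by elements of the range, with supports in a fixed compact set. Thus $J$ is onto.

*Intertwiners.* An intertwiner of representations acts pointwise on (11), and gives an intertwiner of prequantizations. Conversely, let $S$ intertwine $Q_\rho$ and $Q_{\rho'}$. By *c)*,

$$|\langle\chi,E'(O)S\psi\rangle|\le\|S\|\,\|E'(O)\chi\|\,\|E(O)\psi\|.$$

Shrinking $O$ to $o$, we see that the density in *d)* equals $\langle[\chi],S_0[\psi]\rangle$ at $o$, for a bounded operator $S_0$. The density is invariant in the sense of (7). Hence $S_0$ intertwines the operators $u(H)$, and $S$ acts pointwise as $S_0$. The $\tau(H)$ are dense in $T$, so $S_0$ intertwines $\rho$ and $\rho'$.

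Collecting these results, we have proved:

**Theorem 1.** *A connected symplectic manifold has an admissible prequantization if and only if (1) holds. In that case $\rho\mapsto Q_\rho$ is a bijection between equivalence classes of representations of $T$ and of admissible prequantizations. It preserves intertwiners, and in particular irreducibility.*

#### 2.4.1 Integer and fractional quantum numbers

Suppose that $\dim V=r$ is finite, so that $V=V^k$ for some $k\geq1$. Then $\rho$ gives a homomorphism $\mathfrak g_k\to\mathfrak u(r)$. It annihilates the non-compact simple algebra $\mathrm{Pol}^2=\mathfrak{sp}(2d,\mathbb R)$. Since $\{\mathrm{Pol}^2,\mathrm{Pol}^j\}=\mathrm{Pol}^j$, it vanishes altogether.

For $f\in\mathfrak m_0$ we thus have $u(tf)=I$ for all $t$. Differentiation gives $[Q(f)\psi]=0$, that is, $V=V^0$.

Sections 2.3 and 2.4 now apply with $k=0$. The flux is an integer through *all* spheres. The bundle $B_0$ lies over the universal covering of $M$, and $T_0$ is a central extension of $\pi_1(M)$ by $U(1)$. The wave functions are sections of a Hermitian bundle of rank $r$, with a connection of curvature $i\omega\,\mathrm{Id}$, and (12) reads

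$$Q(f)=-i\nabla_{X_f}+f.\tag{13}$$

For $r=1$ we recover the integer classes of Geometric Quantization.

Assume further that $\pi_1(M)$ is finitely generated. The group $\Gamma=\ker(\det\rho)\subset T_0$ is an extension of $\pi_1(M)$ by the $r$-th roots of unity, and $\rho$ is faithful on those roots. Finitely generated linear groups are residually finite [M]. Applying this to $\rho(\Gamma)$, we find a subgroup $\Gamma'\subset\Gamma$ of finite index that meets $U(1)$ trivially. Then $B_0/\Gamma'$ is a circle bundle of curvature $i\omega$ over a finite covering of $M$.

Conversely, the direct image of such a line bundle has finite rank, and (13) is admissible on it. To sum up:

**Theorem 2.** *Every admissible prequantization with finitely many components is equivalent to (13) on a bundle of curvature $i\omega\,\mathrm{Id}$. If $\pi_1(M)$ is finitely generated, one exists if and only if $\nu$ becomes integral on a finite covering of $M$.*

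#### 2.4.2 Irrational case

Take Darboux coordinates centred at $o$ with jet $\xi_0$. Let $h\in C_c^\infty(M)$ equal $\frac12(q_1^2+p_1^2)$ near $o$. The orbit of $\xi_0$ under $2\pi h$ is a loop $\ell$ generating $\pi_1(G_k)$. The element $z=\tau(2\pi h)$ is horizontal transport along $\ell$, and represents a full turn of the internal space.

This element is central in $T_k$. Indeed, conjugation replaces $\ell$ by a loop homotopic to it inside the fibre, where the curvature vanishes.

By *iii)*, $z^m\in U(1)$ exactly when $m=c_1(A)$ for some sphere $A$. The loop $\ell$ turns clockwise in the coordinate $q_1+ip_1$. With the orientations of Sec. 2.3, a contraction of $\ell^m$ therefore projects to a sphere of Chern number $-m$. The formula $\tau=e^{-ia}$ then gives

$$z^{c_1(A)}=e^{-2\pi i\nu(A)},\qquad A\in\pi_2(M).\tag{14}$$

When $\rho(z)$ is a scalar $e^{-2\pi i\sigma}$, we call $\sigma\in\mathbb R/\mathbb Z$ the *spin*. By Schur's lemma every irreducible $\rho$ has a spin, and (14) requires

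$$\nu(A)-\sigma c_1(A)\in\mathbb Z\qquad\text{for all }A\in\pi_2(M).\tag{15}$$

Conversely, (14) lists all the relations between $z$ and $U(1)$. Any solution of (15) thus defines a character of the closed central subgroup that they generate in $T_1$. The induced representation of $T_1$ has spin $\sigma$.

Finally, (1) says that $\nu\bmod\mathbb Z$ factors through the cyclic group $c_1(\pi_2(M))\subset\mathbb Z$. This is equivalent to the solvability of (15). We conclude:

**Theorem 3.** *An admissible prequantization of spin $\sigma$ exists if and only if (15) holds. Such a $\sigma$ exists if and only if (1) holds. Wave functions of non-integer spin have infinitely many components.*

The last assertion follows from Sec. 2.4.1, since $h\in\mathfrak m_0$.

## 3 Classical spin on the sphere

For $M=S^2$ we have $c_1=2$ on the fundamental class, and (1) is empty. *A sphere of any real flux $\nu\neq0$ has an admissible prequantization*, with $\sigma=\nu/2$ or $(\nu+1)/2$ modulo $1$.

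Here $T_1$ is the quotient of $\widetilde{SL}(2,\mathbb R)\times U(1)$ by the relation $z^2=e^{-2\pi i\nu}$. For $\nu>0$, one may take the lowest-weight representation in which $h$ has spectrum $\nu/2+\{0,2,4,\dots\}$. The resulting prequantization is irreducible by Theorem 1. When $\nu\notin\mathbb Z$, Theorem 2 rules out every finite number of components.

Condition (1) is likewise empty for $\mathbb{CP}^d$, and whenever $\nu$ is proportional to $c_1$ on spheres. In other cases it is a real restriction. For two spins, $M=S^2\times S^2$, the kernel of $c_1$ is generated by the difference of the factors. The exact condition is therefore

$$\nu_1-\nu_2\in\mathbb Z,$$

although both fluxes may be irrational.

For a charge in the field of a monopole, $M=T^*(\mathbb R^3\setminus\{0\})$ with the magnetic symplectic form, and $c_1=0$. In this case Dirac's quantization of charge holds in every admissible prequantization, however many components it has.

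### 3.1 Failure of integrability

Both hypotheses are needed for (1). On a compact manifold, $Q(f)=-iX_f+\bar f$, with $\bar f$ the mean of $f$, is a well-known prequantization (compare [C, G2]). It satisfies (I) for every $\omega$, but it is not local.

To drop (I) instead, we use Dirac strings, in the spirit of Nelson's example of a non-integrable representation [R-S, Sec. VIII.5]. Triangulate $M$ smoothly, and let $\Sigma$ be the union of the simplices of codimension at least two. The complement of $\Sigma$ retracts onto a graph, so $\omega=-d\theta$ there. On $D=C_c^\infty(M\setminus\Sigma)\subset L^2(M)$, define

$$Q(f)=-iX_f-\theta(X_f)+f.$$

These operators are symmetric and satisfy (2) and (L). The map $Q$ is injective.

Let $X_f$ be complete, and let $N$ be the set of points whose orbit meets $\Sigma$ at some time $|t|\leq1$. This set is closed. It has measure zero, being the image of $[-1,1]\times\Sigma$, which has dimension at most $2d-1$.

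For $\chi\in C_c^\infty(M\setminus N)$, transport along the orbits solves $i\partial_t\chi_t=Q(f)\chi_t$ inside $D$ for $|t|\le1$, and preserves the norm. If $Q(f)^*\psi=\pm i\psi$, then

$$\langle\psi,\chi_t\rangle=e^{\mp t}\langle\psi,\chi\rangle.$$

Taking $t=\mp1$ gives $e\,|\langle\psi,\chi\rangle|\le\|\psi\|\|\chi\|$. Such $\chi$ are dense, so $\psi=0$, and $Q(f)$ is essentially self-adjoint. Hence:

**Theorem 4.** *Every symplectic manifold has a faithful, local prequantization on scalar wave functions.*

This settles the existence problem in the broad sense of [G2], for non-compact manifolds as well. When (1) fails, Theorem 1 shows that no choice of domain makes such a prequantization integrable. Flux quantization thus comes from requiring the finite transformations to be good operators.

## 4 The torus with arbitrary flux

Let $M=\mathbb R^2/\mathbb Z^2$, with $\omega=2\pi\nu\,dx\wedge dy$ and $\nu\neq0$ real. Since $\pi_2(M)=0$, every flux and every spin is allowed.

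At order zero, $B_0$ is the Heisenberg–Weyl group and $T_0$ is the structure group of [A-C-G]. It is generated by $U(1)$ and two lattice translations, whose commutator is $e^{\pm2\pi i\nu}$. Taking determinants shows that $\nu\dim\rho\in\mathbb Z$ whenever $\dim\rho$ is finite.

By Sec. 2.4.1, for $\nu=n/r$ in lowest terms, the number of components of *any* admissible prequantization is infinite or a multiple of $r$. The rank found in [A-C-G] is therefore the least possible. For irrational $\nu$ the number is always infinite. An irreducible representation of $T_0$ is then given by the shift and the diagonal operator $(e^{2\pi i\nu m})_{m\in\mathbb Z}$ on $\ell^2(\mathbb Z)$.

A prequantization is a *full quantization* if a finite complete set of observables already acts irreducibly [G1]. Gotay constructed one for $|\nu|=1$ and asked whether the other integer fluxes give one. An extension to integer flux, with different operators, is discussed in [A-C-G], and Tuynman proved irreducibility theorems for line bundles [T]. We can now treat all fluxes together.

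Let $\rho$ be any irreducible representation of $T_0$, and put

$$\mathcal F=\{\cos2\pi x,\ \sin2\pi x,\ \cos2\pi y,\ \sin2\pi y\}.$$

Suppose that a bounded operator $S$ commutes with the unitary groups generated by $Q_\rho(f)$, $f\in\mathcal F$. Then $S$ preserves the common domain of all products of the four self-adjoint generators. The four Hamiltonian fields span every tangent plane, so by Sobolev's embedding this common domain is the space $D$ of smooth sections.

Consequently, $S$ commutes on $D$ with $Q_\rho(f)$ for every $f$ in the Lie algebra generated by $\mathcal F$. Write $e_{\vec m}=e^{2\pi i(m_1x+m_2y)}$. The bracket $\{e_{\vec m},e_{\vec n}\}$ is a non-zero multiple of $e_{\vec m+\vec n}$ unless $\vec m$ and $\vec n$ are parallel. That algebra therefore contains all trigonometric polynomials of zero mean.

Together with the constants, these are dense in $C^1(M)$. By (13), $S$ commutes on $D$ with every $Q_\rho(f)$. By uniqueness for the Schrödinger equation, it commutes with every $U_H$. Theorem 1 now shows that $S$ is a scalar.

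The domain also contains a dense set of analytic vectors. In the Landau gauge, take a Hermite function times a vector in the space of $\rho$, and sum its lattice translates so as to satisfy (11). Such sums span a dense subspace and extend to entire functions on $\mathbb C^2$. For $f\in\mathcal F$, the first-order operator $Q_\rho(f)$ has entire coefficients. Cauchy's estimates then give $\|Q_\rho(f)^m\Psi\|\le C^{m+1}m!$. We have proved:

**Theorem 5.** *For every non-zero flux, whether integer, fractional or irrational, each irreducible representation of $T_0$ yields a full quantization of the torus. The set $\mathcal F$ acts irreducibly and has a dense set of separately analytic vectors.*
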